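\documentstyle[aps,prb,twocolumn]{revtex}

\def\sfont#1{\vspace{10pt}\centerline{\sc{#1}}\vspace{6pt}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}
\title{Vortex Tilt Response in a Finite Window\\ for Arbitrary Interactions and Columnar Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{\centerline{\begin{minipage}[t]{6in} \rm
We determine the form of the response of lattice flux lines in $d+1$ dimensions to a transverse field of wave number $q$ confined to a window of width $W$, for any finite-range interaction and any ergodic columnar disorder. As $q\to0$ the response converges to a nonrandom function of $qW$, which in 1+1 dimensions is a positive superposition of the harmonic crossover functions of Balents and Simon. The limits $q\to0$ and $W\to\infty$ commute if and only if the bulk response vanishes, as it does in a Bose glass. In insulators of finite polarizability a second scaling law holds at order $q^2$, and there the order of limits can matter again.
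\end{minipage}}}
\maketitle

\sfont{1. Introduction}

Flux lines directed along an axis $y$, in a pinning potential independent of $y$, are the world lines of a Bose system.\cite{Nelson} The response of the lines to a transverse field then becomes a conductivity, and the phase in which columnar defects prevent tilting becomes the Bose glass.\cite{BG} Conductivities are sensitive to the order in which frequency and wave vector are sent to zero.\cite{SWZ} Balents and Simon\cite{BS} studied a field of wave number $q$ along $y$, applied in a window of width $W$. For a clean harmonic array in 1+1 dimensions they found
\begin{equation}
t(q;W)=D\,f(qW/c),\qquad f(x)=1-\frac{1-e^{-x}}{x},
\label{BS}
\end{equation}
where $D$ is a constant and $c$ is the sound velocity of the bosons. The response tends to $0$ if $q\to0$ first, and to $D$ if $W\to\infty$ first. They conjectured that the order may be immaterial in the Bose glass.

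Equation (\ref{BS}) presupposes an elastic, or Luttinger liquid,\cite{Haldane} description. The corresponding long-wavelength response has been derived by renormalization group methods for clean chains with weak interactions.\cite{BFM,PSS} Much less is known without a small parameter. The uniform conductivity of interacting disordered lattice fermions exists and is self-averaging at fixed frequency.\cite{Bru} The joint limit of small frequency and wave vector has been analyzed in rapidly clustering states, but there it is defined as a generalized (Banach) limit, because ordinary convergence was not established.\cite{Doyon}

Here we prove that the joint limit exists, and find its form, for lattice lines in any dimension. We assume no small parameter, clustering or elastic description. Section 2 defines the model, and section 3 extracts the properties of the response that we need. In section 4 we show that $t(q;W)$ converges to a nonrandom function of $qW$, which for $d=1$ is a mixture of the functions in Eq.~(\ref{BS}). In section 5 we settle when the limits commute, and show that the dc conductance of a compressible chain exists and is positive exactly when $D>0$. Section 6 gives a second scaling law, valid in localized phases.

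Our method combines causality with positivity. Restricting a causal response to superluminal lines in the $(k,\omega)$ plane goes back to Leontovich, and has recently been used to derive positivity bounds.\cite{Causal} The passage from such lines to a homogeneous limit is an analog of the two-variable Carath\'eodory theorem of Agler, McCarthy and Young.\cite{AMY} We give the argument in full, since a lattice has no sharp light cone and the disorder makes the response operator valued.

\sfont{2. Boson Analogy on a Lattice}

Let $y$ be continuous and periodic with period $L$, and let the transverse position $x$ lie in ${\bf Z}^d$. Each site holds $n_x\le n_{\max}$ lines. With $k_{\rm B}T$ and the lattice spacing set to one, the partition function is ${\rm Tr}\,e^{-LH}$, where
\begin{equation}
H=\sum_xU_x(n_x)+\sum_XV_X(n)-\sum_\gamma J_\gamma(T_\gamma+T_\gamma^\dagger).
\label{model}
\end{equation}
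The interaction $V_X$ depends on the occupations in the set $X$. Each move $T_\gamma$ is a number-conserving product of truncated boson operators, and $J_\gamma\ge0$. The ordinary move $b^\dagger_{x'}b_x$ displaces one line, but correlated moves are allowed. The terms $V_X$ and $J_\gamma T_\gamma$ have uniformly bounded norm and range, and a bounded number of them touch each site. The energy $U_x$, which contains the chemical and pinning potentials, need only be finite.

All couplings may be random. We denote a sample by $\eta$, the same sample seen from $x$ by $\eta_x$, and the disorder average by a bar. The distribution is invariant and ergodic under $\eta\mapsto\eta_x$. Clean, periodic and quasiperiodic systems are special cases.

The move $\gamma$ carries $\varphi^\mu_\gamma(x)$ lines across the bond leaving $x$ in direction $\mu$. (For $d>1$ we fix a short path for each displaced line.) A transverse field $h$ multiplies $T_\gamma$ by $\exp\sum_xh(x,y)\cdot\varphi_\gamma(x)$ and $T_\gamma^\dagger$ by the inverse factor.\cite{HN} Since $J_\gamma\ge0$, expanding the trace in the moves gives a probability measure on line configurations. The field couples to the slope density $s(x,y)$, which is the sum of $\pm\varphi_\gamma(x)\delta(y-y_\gamma)$ over the moves that occur.

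\sfont{3. Tilt Response}

The mean slope vanishes at $h=0$, and the linear response is the $d\times d$ matrix
\begin{equation}
t(x,x';q)=\int_0^Ldy\,e^{iqy}\langle s(x,y)s(x',0)^T\rangle .
\end{equation}
We regard it as an operator $t(q)$ on square-summable vector fields. Fix a real unit vector $e$, let $g$ be the indicator of $[0,1)^d$, and put $g_W(x)=g(x/W)e$ for integer $W$. The window response is
\begin{equation}
t(q;W)=W^{-d}\,(g_W,t(q)g_W).
\end{equation}
For $d=1$ this is the quantity of Ref.~\onlinecite{BS}, up to a constant factor.

To second order in the field, $H$ becomes $H+ih\cdot j-\frac12h\cdot Kh$, where
\begin{eqnarray}
j(x)&=&i\sum_\gamma\varphi_\gamma(x)J_\gamma(T_\gamma-T_\gamma^\dagger),\nonumber\\
K(x,x')&=&\sum_\gamma\varphi_\gamma(x)\varphi_\gamma(x')^TJ_\gamma(T_\gamma+T_\gamma^\dagger).
\end{eqnarray}
In finite volume, choose real eigenvectors of $H$ with energies $E_a$ and Gibbs weights $p_a$. The matrix elements of $j$ are imaginary, so $B_{ab}(x,x')=j_{ab}(x)j_{ba}(x')^T$ is a real, symmetric, nonnegative kernel.

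Let $M(d\omega)$ put weight $B_{ab}(p_a-p_b)/(E_b-E_a)$ at each $\omega=E_b-E_a\ne0$. Add an atom $M_0$ at $\omega=0$, chosen to make the total mass $\langle K\rangle$. For $q\ne0$, second-order perturbation theory gives
\begin{equation}
t(q)=\int\frac{q^2}{q^2+\omega^2}\,M(d\omega).
\label{spectral}
\end{equation}
At $q=0$ it gives $t(0)=M_0-L\sum_{E_a=E_b}p_aB_{ab}$. Since $t(0)$ is a covariance, $M_0\ge0$. Thus $M$ is a positive, even measure.

The Fourier transform $C(\tau)=\int e^{i\omega\tau}M(d\omega)$ is a real-time response of the bosons:
\begin{equation}
C(x,x';\tau)=\langle K(x,x')\rangle-i\int_0^\tau\! d\tau'\langle[j(x,\tau'),j(x')]\rangle,
\label{Cdef}
\end{equation}
and for $q>0$
\begin{equation}
t(q)=q\int_0^\infty d\tau\,e^{-q\tau}C(\tau).
\label{laplace}
\end{equation}
The Lieb--Robinson theorem\cite{LR} bounds the norm of the commutator by $A_0e^{-a_0(|x-x'|-v_0|\tau'|)}$. The constants do not depend on the volume, the sample or the on-site terms $U_x$. The theorem also shows that $j(x,\tau)$ is uniformly approximated by local operators.

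We now let $L$ and the volume tend to infinity. We use any weak limit point of the Gibbs states averaged over the position of the box; such limits exist and are covariant under translations.\cite{AW} Equations (\ref{Cdef}) and (\ref{laplace}) pass to the limit, and so do the following properties.

(a) $C$ is real, symmetric, and even and uniformly continuous in $\tau$. Translating both of its arguments by $x$ is the same as replacing $\eta$ by $\eta_x$.

(b) For any finite set of points $(x_i,\tau_i)$ and vectors $\xi_i$,
\begin{equation}
\sum_{i,l}\xi_i^*\cdot C(x_i,x_l;\tau_i-\tau_l)\,\xi_l\ge0 .
\end{equation}

(c) There are positive constants $A$, $a$, $v$ such that
\begin{equation}
\sum_xe^{a|x|}\sup_\eta\|C(0,x;\tau)\|\le Ae^{av|\tau|}.
\label{cone}
\end{equation}

By (b) and (c), $\|C(\tau)\|\le\|C(0)\|\le A$. Equation (\ref{spectral}) remains valid by Bochner's theorem. Hence $0\le t(q)\le A$, with $t(q)$ increasing and $t(q)/q^2$ decreasing in $q$. For fixed $q>0$ the kernel $t(x,x';q)$ decays exponentially in $|x-x'|$. We define
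\begin{equation}
\bar t(k,q)=\sum_xe^{ik\cdot x}\,\overline{e\cdot t(0,x;q)e},\qquad D=\lim_{q\to0}\bar t(0,q).
\end{equation}
The bulk response $D$ is the Drude weight of the bosons. We write $D=e\cdot{\bf D}e$, where ${\bf D}\ge0$ is the corresponding tensor.

We also need the conservation of lines. If $\phi$ has finite support and $Q=\sum_x\phi(x)n_x$, then $\sum_x\nabla\phi\cdot s=\partial_yQ$. Therefore
\begin{equation}
(\nabla\phi,t(q)\nabla\phi)=q^2\int\frac{2\omega\,S(d\omega)}{q^2+\omega^2}=o(q),
\label{gauge}
\end{equation}
where $S$ is the spectral measure of $\langle Q(\tau)Q\rangle$. The last step is dominated convergence, since $S$ has mass at most $\|Q\|^2$. It holds for each sample and on average.

\sfont{4. Calculation of the Tilt Response: General Case}

{\it Analyticity.} Let ${\cal H}$ be the space of square-integrable vector-valued functions $\psi(\eta)$, with unitary shifts $(\Theta_x\psi)(\eta)=\psi(\eta_x)$. For real vectors $k_0$ and $u$ with $v|u|<1$, define an operator on ${\cal H}$ by summing $C$ over a tilted plane:
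\begin{equation}
R(\tau)=\sum_xe^{ik_0\cdot x}\,C(0,x;\tau-u\cdot x)\,\Theta_x .
\end{equation}
The sum converges because, by Eq.~(\ref{cone}),
\begin{equation}
\|C(0,x;\tau-u\cdot x)\|\le Ae^{av|\tau|-a(1-v|u|)|x|}.
\label{tiltbound}
\end{equation}
Apply (b) to the points $(x,\tau_i+u\cdot x)$ and the vectors $e^{ik_0\cdot x}\psi_i(\eta_x)$, with $x$ running over a large cube. Averaging over $\eta$ and dividing by the volume gives $\sum_{i,l}\langle\psi_i,R(\tau_i-\tau_l)\psi_l\rangle\ge0$. By Bochner's theorem,
\begin{equation}
R(\tau)=\int e^{i\omega\tau}P(d\omega),
\end{equation}
where $P$ is a positive operator-valued measure of total mass $R(0)$. It depends on $k_0$ and $u$.

The case $u=0$ shows that $\hat C(k,\tau)=\sum_xe^{ik\cdot x}C(0,x;\tau)\Theta_x$ has norm at most $A$ for real $k$. For $|\Im k|\le a$ its norm is at most $Ae^{av|\tau|}$. The three-lines theorem, applied in the direction of $\Im k$, then gives
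\begin{equation}
\|\hat C(k,\tau)\|\le Ae^{v|\Im k||\tau|},\qquad|\Im k|\le a .
\end{equation}
Hence the conductivity $\sigma(k,p)=\int_0^\infty d\tau\,e^{-p\tau}\hat C(k,\tau)$ is holomorphic in the part $|\Im k|<a$ of the tube
\begin{equation}
{\cal T}=\{(k,p):\ \Re p>v|\Im k|\},
\end{equation}
and it satisfies
\begin{equation}
\|\sigma(k,p)\|\le\frac{A}{\Re p-v|\Im k|}.
\label{sigmabound}
\end{equation}

Every point of ${\cal T}$ has the form $k=k_0+ipu$, with $k_0$ real and $u=\Im k/\Re p$. Shifting $\tau$ by $u\cdot x$ in each term of $\sigma$, we obtain
\begin{eqnarray}
\sigma(k_0+ipu,p)&=&\int\frac{P(d\omega)}{p-i\omega}+w(k_0,u,p),\label{split}\\
w&=&-\sum_xe^{ik_0\cdot x}\!\int_0^{u\cdot x}\!\!d\tau\,e^{-p\tau}\nonumber\\
&&\quad\times\,C(0,x;\tau-u\cdot x)\Theta_x .
\label{wedge}
\end{eqnarray}
Take $|u|\le u_1<1/v$ and $|p|$ small. In Eq.~(\ref{wedge}) the time argument of $C$ is at most $|u||x|$ in size, so the terms decay exponentially in $|x|$. Thus $w$ is bounded and smooth in $(k_0,p)$ near the origin, uniformly in $u$. The rearrangement is legitimate because Eq.~(\ref{tiltbound}) and $\|C\|\le A$ give $\sum_x\|C(0,x;\tau-u\cdot x)\|=O(1+|\tau|^d)$. For $u=0$ we have $w=0$, and Eq.~(\ref{split}) holds for all $\Re p>0$.

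{\it Existence of the limit.} Consider
\begin{equation}
\Phi_\epsilon(k,p)=\epsilon p\,\sigma(\epsilon k,\epsilon p).
\end{equation}
By Eq.~(\ref{sigmabound}), this family is bounded on compact subsets of ${\cal T}$ as $\epsilon\to0$. At a point $(ipu,p)$ with $p>0$, Eq.~(\ref{split}) gives
\begin{equation}
\Phi_\epsilon=\int\frac{\epsilon p\,P(d\omega)}{\epsilon p-i\omega}+O(\epsilon)\longrightarrow P(\{0\}).
\end{equation}
The convergence is strong, by dominated convergence and the inequality $\|\int F\,dP\,\psi\|^2\le\|R(0)\|\int|F|^2\langle\psi,dP\psi\rangle$.

These points fill an open subset of $i{\bf R}^d\times{\bf R}$. A holomorphic function on the convex set ${\cal T}$ that vanishes on this subset vanishes identically. Now take $\epsilon_n,\epsilon_n'\to0$ and unit vectors $\psi_n$. The functions $\langle\psi_n,(\Phi_{\epsilon_n}-\Phi_{\epsilon_n'})e\rangle$ form a normal family, and every limit of them is zero. This is Vitali's argument, and it shows that
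\begin{equation}
\Phi_\epsilon(k,p)e\longrightarrow\Phi(k,p)e
\label{strong}
\end{equation}
in the norm of ${\cal H}$, uniformly on compact subsets of ${\cal T}$. In particular the limit exists for real $k$.

{\it Form of the limit.} Put $\bar\sigma=\langle e,\sigma e\rangle$, so that $\bar t(k,q)=q\bar\sigma(k,q)$. Its kernel $\bar C(x,\tau)=\overline{e\cdot C(0,x;\tau)e}$ is real, and even in both $x$ and $\tau$, by (a). For real $k$, Eq.~(\ref{split}) gives $\Re\bar\sigma\ge0$. The function $Y=\lim\epsilon\bar\sigma(\epsilon k,\epsilon p)$ therefore satisfies the hypotheses of the following statement, with $m=-1$.

{\it Lemma.} Let $Y$ be holomorphic on ${\cal T}$, even in $k$, and homogeneous of degree $m=\pm1$ under positive scalings. For real $k$, suppose that $\Re Y\ge0$ and that $Y$ is real when $p>0$. Then for each real direction $\hat k$ there is a unique finite positive measure $\nu_{\hat k}$ on $[0,v]$ such that, for $k=|k|\hat k$,
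\begin{eqnarray}
m=-1:&\ &Y=\int\frac{p\,\nu_{\hat k}(dc)}{p^2+c^2k^2},\nonumber\\
m=+1:&\ &Y=Y(0,1)\,p+k^2\int\frac{p\,\nu_{\hat k}(dc)}{p^2+c^2k^2}.
\label{lemma}
\end{eqnarray}
For $m=-1$ the total mass of $\nu_{\hat k}$ is $Y(0,1)$.

To prove this, fix a complex number $z$. The $p$ for which $(zp\hat k,p)\in{\cal T}$ form an open convex cone. This cone is empty only if $z$ is imaginary with $|z|\ge1/v$. On it, $p^{-m}Y(zp\hat k,p)$ is holomorphic and constant along rays, so it equals a constant $r(z)$. The function $r$ is holomorphic, even, and real on the real axis. Consequently $Y(\hat k,p)=p^mr(1/p)$ extends to an odd function on the complement of $[-iv,iv]$, and this extension is imaginary on the rest of the imaginary axis.

By the Herglotz theorem, a holomorphic function with nonnegative real part for $\Re p>0$, and real for $p>0$, has the form $\beta p+\int p\,\nu(dc)/(p^2+c^2)$. Here $\nu\ge0$ is given by the boundary values of the real part at $p=\pm ic$. In our case $\nu$ therefore vanishes for $c>v$. Letting $p\to\infty$ gives $\beta=r(0)$ if $m=1$. If $m=-1$, it gives $\beta=0$ and total mass $r(0)$. Since $r(0)=Y(0,1)$, rescaling $k$ proves the lemma.

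We conclude that
\begin{equation}
\lim_{\epsilon\to0}\bar t(\epsilon k,\epsilon q)=\int_{[0,v]}\nu_{\hat k}(dc)\,\frac{q^2}{q^2+c^2k^2},
\label{bulk}
\end{equation}
where $\nu_{\hat k}$ has mass $D$ in every direction.

{\it The window in a single sample.} Let $q\to0$ with $qW\to\zeta\in(0,\infty]$. Since $\|t(q)\|\le A$, we may approximate $g$ in $L^2$ by a smooth function of compact support. In the right-hand factor of $(g_W,t(q)g_W)$, write $g(x'/W)=\int d^dk\,\hat g(k)e^{ik\cdot x'/W}/(2\pi)^d$. By (a),
\begin{equation}
\sum_{x'}t(x,x';q)e^{ik\cdot x'/W}e=e^{ik\cdot x/W}\psi(\eta_x),
\end{equation}
where $\psi=\Phi_q(k/qW,1)e$. By Eq.~(\ref{strong}), $\psi$ converges in ${\cal H}$ to $\Phi(k/\zeta,1)e$.

The remaining sum is $W^{-d}\sum_xg(x/W)e^{ik\cdot x/W}e\cdot\psi(\eta_x)$. As a function of $\psi$, it is a uniformly bounded map from ${\cal H}$ to square-integrable random variables. For fixed $\psi$ it converges to $\hat g(-k)\,\overline{e\cdot\psi}$, by the mean ergodic theorem. Dominated convergence in $k$ completes the proof of our main result.

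{\bf Result 1.} {\it For every model (\ref{model}), as $q\to0$ with $qW\to\zeta\in(0,\infty]$, the response $t(q;W)$ converges in mean square over the disorder to}
\begin{equation}
\Psi(\zeta)=\int\frac{d^dk}{(2\pi)^d}|\hat g(k)|^2\int\nu_{\hat k}(dc)\,\frac{\zeta^2}{\zeta^2+c^2k^2},
\end{equation}
{\it with $\Psi(\infty)=D$. In 1+1 dimensions,}
\begin{equation}
\Psi(\zeta)=\int_{[0,v]}\nu(dc)\,f(\zeta/c),\qquad\int\nu(dc)=D .
\label{main}
\end{equation}

For the last step, note that $q^2/(q^2+c^2k^2)$ is the Fourier transform of $(q/2c)e^{-q|x|/c}$. Integrating this over two points of the window and dividing by $W$ gives $f(qW/c)$. An atom at $c=0$ is counted with $f(\infty)=1$.

Thus interactions and disorder enter only through a distribution of sound velocities. The curve determines this distribution, since $(\zeta\Psi)''=\int_{c>0}\nu(dc)\,c^{-1}e^{-\zeta/c}$. Equation (\ref{BS}) is the case of a single velocity, and it does not hold in general. For example, let hard-core lines at half filling hop only between $x$ and $x+2$, with different amplitudes $J_1$ and $J_2$ on the two sublattices. These are two free-fermion chains, and $\nu$ has atoms of mass $c_i/\pi$ at $c_i=4J_i$.

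\sfont{5. Order of Limits and Conductance}

The question of commuting limits needs only the monotonicity and conservation laws of section 3. Write $\bar t(q;W)$ for the mean window response. At fixed $q>0$ it tends to $\bar t(0,q)$ as $W\to\infty$, so taking $W\to\infty$ first gives $D$.

For the other order, let $t(0^+)$ be the decreasing limit of $t(q)$. By Eq.~(\ref{gauge}) it annihilates gradients. For $d=1$ these are dense, so $t(0^+)=0$. In any dimension, take a smooth $\phi$ of compact support and let $G_W$ be $g_W$ minus the lattice gradient of $W\phi(x/W)$. For every $q'>0$,
\begin{equation}
(g_W,t(0^+)g_W)=(G_W,t(0^+)G_W)\le(G_W,t(q')G_W).
\end{equation}
Average, divide by $W^d$, and let $W\to\infty$ and then $q'\to0$. The right side becomes $\int(ge-\nabla\phi)\cdot{\bf D}(ge-\nabla\phi)$. If $D>0$, then ${\bf D}e\ne0$, and we can choose $\phi$ with $\int g\,e\cdot{\bf D}\nabla\phi>0$. A small multiple of this $\phi$ makes the bound strictly less than $D$.

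If instead $D=0$, we use $\bar t(q;W)\le\bar t(q';W)$ for $q\le q'$. Along any path with $q\to0$ and $W\to\infty$, the upper limit is then at most $\bar t(0,q')$, which is arbitrarily small. This proves the following.

{\bf Result 2.} {\it The limits $q\to0$ and $W\to\infty$ of $\bar t(q;W)$ commute if and only if $D=0$. In that case the response vanishes along every path, and for $d=1$ it vanishes uniformly in $W\ge1$.}

We take $D=0$, a divergent bulk tilt modulus, as the defining property of the Bose glass. Result 2 then confirms the conjecture of Ref.~\onlinecite{BS}.

Now let $d=1$. The ratio $t(q;W)/qW$ is the Kubo conductance of the window at imaginary frequency $q$, in units of $e^2/\hbar$. By Eq.~(\ref{gauge}), the mean density response is
\begin{equation}
\chi(k,q)=4\sin^2(k/2)\,\bar t(k,q)/q^2,
\end{equation}
and $q\int dk\,\chi(k,q)\to0$ as $q\to0$. Suppose that the compressibility is finite, in the sense that
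\begin{equation}
\chi(k,q)\le\kappa_0\quad\mbox{for }|k|\le k_1\mbox{ and all }q>0 .
\label{compress}
\end{equation}
Then Eq.~(\ref{bulk}) gives $\kappa\equiv\int\nu(dc)/c^2\le\kappa_0$. Splitting the $k$ integral at $k_1$, we also find for $\lambda\ge1$ that
\begin{equation}
\limsup_{q\to0}\ \frac1q\int_{\lambda q<|k|\le\pi}dk\,\bar t(k,q)\le\frac{\pi^2\kappa_0}{2\lambda}.
\label{tail}
\end{equation}

Introduce the random seminorm $\|F\|_q^2=(F,t(q)F)/q$, so that $t(q;W)/qW=\|g_W/W\|_q^2$. Let $q\to0$ with $qW\to0$, and compare with the wider window $W'=\lceil\delta/q\rceil$. The Fourier transforms of $g_W/W$ and $g_{W'}/W'$ differ by at most $\min(2,|k|W')$. Use $\bar t\le A$ for $|k|\le\lambda q$, and Eq.~(\ref{tail}) elsewhere. This gives
\begin{equation}
\limsup\ \overline{\left\|\frac{g_W}{W}-\frac{g_{W'}}{W'}\right\|_q^2}\le{\rm const}\,(\lambda^3\delta^2+\lambda^{-1}),
\end{equation}
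which is $O(\delta^{1/2})$ for $\lambda=\delta^{-1/2}$.

By Result 1, $\|g_{W'}/W'\|_q^2$ converges in mean square to $\Psi(\delta)/\delta$. Since $f(x)/x$ increases to $1/2$ as $x\to0$, this tends to $\int\nu(dc)/2c$ as $\delta\to0$. The triangle inequality now gives the limit below. The bounds on it follow from $c\le v$ and the Cauchy--Schwarz inequality.

{\bf Result 3.} {\it Let $d=1$ and assume Eq.~(\ref{compress}). As $q\to0$ with $qW\to0$, and in particular across a single bond, $t(q;W)/qW$ converges in $L^1$ over the disorder to the constant}
\begin{equation}
G=\int\frac{\nu(dc)}{2c},\qquad\frac{D}{2v}\le G\le\frac{\sqrt{D\kappa}}{2}.
\label{G}
\end{equation}

So the dc conductance is independent of the sample and of the window, and it is positive exactly when the bulk tilt response is. For $D>0$, the upper bound is attained precisely when there is one velocity. It then reduces to the Luttinger liquid relations.\cite{Haldane,KF} Because $f$ is increasing and concave, Jensen's inequality also gives
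\begin{equation}
Df(\zeta/v)\le\Psi(\zeta)\le Df(2G\zeta/D).
\end{equation}
The harmonic curve with the correct two asymptotes is therefore an upper bound for the exact one.

\sfont{6. Calculation of the Tilt Response: Localized Phases}

When $D=0$, the function $\Psi$ vanishes, and one should examine the first nonvanishing order. We return to general $d$ and assume that the polarizability
\begin{equation}
\alpha=\lim_{q\to0}\bar t(0,q)/q^2
\end{equation}
is finite. The limit exists by monotonicity. Consider now
\begin{equation}
Y_\epsilon(k,p)=\bar\sigma(\epsilon k,\epsilon p)/\epsilon .
\end{equation}
Equation (\ref{sigmabound}) no longer bounds this family, but positivity does.

Let $\bar w$ and $\bar P$ be the expectations of $w$ and $P$ in the constant vector $e$. Since $\bar C$ is even in $\tau$,
\begin{equation}
\bar w(0,u,0)=-\sum_x\int_0^{u\cdot x}d\tau\,\bar C(x,\tau)=0 .
\end{equation}
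The sum vanishes because its terms are odd under $x\to-x$. Hence $\bar w=O(|k_0|+|p|)$. The first term of Eq.~(\ref{split}) has nonnegative real part, so $\Re Y_\epsilon$ is bounded below on compact subsets of ${\cal T}$. Moreover $Y_\epsilon(0,1)\to\alpha$. By the Harnack and Borel--Carath\'eodory inequalities, $Y_\epsilon$ is bounded on compact subsets of ${\cal T}$.

For $k_0=0$ the measure $\bar P$ is even, because its Fourier transform is real. For $p>0$ we therefore have
\begin{equation}
Y_\epsilon(ipu,p)=p\int\frac{\bar P(d\omega)}{\epsilon^2p^2+\omega^2}+\frac{\bar w(0,u,\epsilon p)}{\epsilon}.
\end{equation}
The first term is monotone in $\epsilon$ and the second converges. Being bounded, their sum converges. Vitali's argument extends the convergence to all of ${\cal T}$, and the lemma applies with $m=1$.

{\bf Result 4.} {\it If $\alpha$ is finite, then for each direction $\hat k$ there is a finite positive measure $\nu'_{\hat k}$ on $[0,v]$ such that}
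\begin{equation}
\lim_{\epsilon\to0}\frac{\bar t(\epsilon k,\epsilon q)}{\epsilon^2q^2}=\alpha+\int\nu'_{\hat k}(dc)\,\frac{k^2}{q^2+c^2k^2}.
\label{second}
\end{equation}

This derivation involves only the averaged kernel. We may therefore take for $v$ any velocity for which $\bar C$ obeys Eq.~(\ref{cone}).

To convert Eq.~(\ref{second}) into a window response, let $d=1$. Assume that
\begin{equation}
\bar t(k,q)/q^2\le b(k)\quad\mbox{for all }q>0,
\label{polar}
\end{equation}
where $b$ is integrable, and bounded for $|k|\le k_1$. Then $\int\nu'(dc)/c^2$ is finite by Eq.~(\ref{second}).

The mean $\bar t(q;W)$ is the integral of $\bar t(k,q)$ against the kernel $\sin^2(kW/2)/[2\pi W\sin^2(k/2)]$. The region $|k|>k_1$ contributes $O(q^2/W)$. In the remaining region we rescale $k$ by $W$ and use dominated convergence. For $q\to0$ with $qW\to\zeta\in(0,\infty]$, this gives
\begin{equation}
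\frac{\bar t(q;W)}{q^2}\longrightarrow\alpha+\int\frac{\nu'(dc)}{c^2}\,[1-f(\zeta/c)].
\label{glasswindow}
\end{equation}
The function $f$ has reappeared, in complementary form.

Taking $W\to\infty$ first gives $\alpha$. Taking $q\to0$ first gives at least $\alpha+\int\nu'(dc)/c^2$, because $\bar t(q;W)/q^2$ increases as $q$ decreases and Eq.~(\ref{glasswindow}) holds for every $\zeta>0$. Hence the limits fail to commute at order $q^2$ whenever $\nu'\ne0$.

In a dynamically localized glass the averaged commutator obeys a Lieb--Robinson bound with zero velocity.\cite{HSS} Then $\bar C$ satisfies Eq.~(\ref{cone}) for every $v>0$, so $\nu'$ is concentrated at $c=0$. Under Eq.~(\ref{polar}) it must vanish. The response is then $\alpha q^2[1+o(1)]$, for $\alpha>0$, along every path on which $qW$ stays away from zero.

Confinement of the individual lines is not enough for this conclusion. Take hard-core lines, group the sites into cells $(2l,2l+1)$, and give each cell the energy $V(n_{2l}+n_{2l+1}-1)^2$ with $V>0$. Allow only the moves
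\begin{equation}
T_l=b^\dagger_{2l+1}b_{2l}\,b^\dagger_{2l+2}b_{2l+3},
\end{equation}
with amplitude $J$, and give the two translates of this model equal probability. An empty or doubly occupied cell costs $V$ and cuts the chain, so the ground state has one line per cell. No line ever leaves its cell.

The position of the line in a cell is a spin $\frac12$, and these spins form a half-filled XX chain. The slope on the bond inside cell $l$ is $\partial_yS^z_l$, and it vanishes on the other bonds. Thus $\bar t(k,q)=\frac12q^2\chi_0(2k,q)$, where $\chi_0$ is the free-fermion density response with Fermi velocity $2J$. Its static value has only a logarithmic singularity, at wave number $\pi$, so Eq.~(\ref{polar}) holds. At long wavelengths,
\begin{equation}
\chi_0(2k,q)\simeq\frac1{2\pi J}\,\frac{(4Jk)^2}{q^2+(4Jk)^2}.
\end{equation}
We read off $D=\alpha=0$ and
\begin{equation}
\frac{\bar t(q;W)}{q^2}\longrightarrow\frac{1-f(\zeta/4J)}{4\pi J}.
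\end{equation}
This example is a Mott-type insulator, a solvable relative of the dipole liquids of Ref.~\onlinecite{Dipole}. Its neutral sound mode carries polarization without carrying lines. Result 4 shows that such modes give the most general correction of this order.

\sfont{7. Conclusion}

The crossover found by Balents and Simon for a clean harmonic array is the building block of the exact answer. For arbitrary finite-range interactions and ergodic columnar disorder, the long-wavelength tilt response exists, is self-averaging, and is a positive superposition of sound-wave responses. At leading order, the order of limits matters exactly when the bulk response is nonzero. In an insulator of finite polarizability, a second velocity distribution controls the response at order $q^2$.

Our proof uses the Lieb--Robinson bound, so it does not cover lines in a transverse continuum or with unbounded occupation. It does not compute $\nu$ for a given model, or decide how much disorder makes $D$ vanish. Result 3 and Eq.~(\ref{glasswindow}) require the bounds (\ref{compress}) and (\ref{polar}), respectively. The behavior at order $q^2$ when $qW\to0$, where rare resonances in the glass may supply a slower crossover, remains open.

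\end{document}
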